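\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{\bf A short construction of the generalized stochastic flow
for It\^o SDEs with partially Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\EQ{\E_{\Q}}
\def\d{\textup{d}}
\def\dv{\textup{div}}
\def\ee{\varepsilon}
\def\ch{{\bf 1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D. Luo's theorem on the existence, uniqueness and stability of
generalized stochastic flows for It\^o SDEs with partially Sobolev coefficients. The coefficients
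are regularized once, and the flow is built on the whole time interval in one step. The method also
yields differentiability in measure of the flow, with one hypothesis fewer than before.
\end{abstract}

\section{Introduction}

This paper is concerned with the It\^o equation
\begin{equation}\label{SDE}
\d X_t=\sigma(X_t)\,\d B_t+b(X_t)\,\d t,\quad X_0=x\in\R^n,
\end{equation}
driven by an $m$-dimensional Brownian motion $B$. When the coefficients are only weakly
differentiable, one solves it for almost every $x$ and asks that the solution map should not compress a
reference measure too much. For $\sigma=0$ this is the theory of DiPerna and Lions \cite{DL}. Crippa and
De Lellis \cite{CDL} found a direct approach to it, based on maximal functions and a logarithmic
functional, and their method was carried over to \eqref{SDE} by Zhang \cite{Z10,Z13} and by Fang, Luo and
Thalmaier \cite{FLT}.

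To differentiate a flow in its initial point, Le Bris and Lions \cite{LBL} studied triangular systems of ODEs.
Write $x=(x_1,x_2)\in\R^{n_1}\times\R^{n_2}$ and split the rows of the coefficients accordingly. The system is
\emph{triangular} if
\begin{equation}\label{triangular}
\sigma(x)=\big(\sigma_1(x_1),\sigma_2(x_1,x_2)\big),\qquad b(x)=\big(b_1(x_1),b_2(x_1,x_2)\big).
\end{equation}
The $i$-th block is assumed to be Sobolev in $x_i$ only, so $\sigma_2$ and $b_2$ have no regularity in $x_1$.
The main result of Luo \cite[Section 4]{Luo} is that, under an exponential integrability condition,
such an SDE generates a unique and stable generalized stochastic flow.

The proof in \cite{Luo}, the only one we know, constructs three flows in succession: for Sobolev coefficients,
for triangular Sobolev coefficients, and for partially Sobolev ones. Each construction combines
estimates of level sets, the logarithmic functional and an $L^p$ bound on the densities. That bound holds only
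for a short time, so the flow is then continued by an $L\log L$ estimate and an induction on time intervals.

We replace this scheme by two observations.
\begin{itemize}
\item[(1)] Apply It\^o's formula to $J_t^{-a(t)}$, where $J_t$ is the Jacobian and $a(t)$ is a suitable
decreasing exponent. This one computation bounds the densities at all times. It also shows that
$\sup_{t\le T}J_t^{-1}$ is bounded in probability, and hence so is $\int_0^Tg(X_t)\,\d t$ for integrable $g$.
\item[(2)] Bounds in probability are all that Gronwall's lemma needs. The Sobolev exponent therefore does not
have to be matched with the integrability of the density, which was the reason for working in short time.
The two blocks are treated in turn by the same argument.
\end{itemize}
The result is one convergence theorem, of which existence, uniqueness and stability are special cases.
Beyond basic measure theory and stochastic calculus, we quote only the Hardy--Littlewood maximal inequality and
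the Jacobian formula for smooth flows.

Several ingredients are borrowed. Maximal functions are used as in \cite{CDL}. The bounds for the mollified
coefficients follow \cite{Z13,Luo}, and the remark that the Jacobian does not involve
$\nabla_{x_1}\sigma_2$ is Luo's. Letting an exponent vary in time is the device of Gross \cite{Gross}. For ODEs,
density bounds with such an exponent were obtained from the transport equation by Clop, Jiang, Mateu and
Orobitg \cite{CJMO}. Lemma \ref{gronwall} is a standard form of Lenglart's inequality \cite{Len} and of the
stochastic Gronwall lemma (cf.\ \cite{Sch}). Champagnat and Jabin \cite{CJ} also separate the bounds on the law
from the convergence argument. The use of two scales for the two blocks comes from \cite{LBL}. Crippa and Ligabue
\cite{CL} gave a quantitative Lagrangian version of it for ODEs, assuming more than half a derivative of $b_2$ in
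$x_1$. We need no such derivative, and we claim no rate.

Section 2 states the theorem and estimates the smooth flows. Section 3 proves the convergence theorem and
deduces the main result. Section 4 treats differentiability in measure. The appendix proves two standard
lemmas and ends with an example, not used in the proofs, about the class in which uniqueness holds.
Statements of \cite{Luo} are numbered as in the arXiv version of March 2012.

\section{The main theorem and the regularized flows}

Fix $T>0$, $q>1$, $p=q/(q-1)$ and $\alpha>n/2$. Let $\d\mu=e^{\lambda(x)}\d x$ be the probability measure with
$\lambda(x)=\text{const}-\alpha\log(1+|x|^2)$. Then
\begin{equation}\label{weight}
e^{\lambda(x+u)}\le3^\alpha e^{\lambda(x)}\quad(|u|\le1),\qquad
|\nabla\lambda|^2+|\nabla^2\lambda|\le C(1+|x|)^{-2}.
\end{equation}
Let $(\Omega,\P)$ be the Wiener space, with shifts $\theta_s$. We work on $\Omega\times\R^n$ with the probability
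$\Q=\P\times\mu$, and regard $x$ as known at time $0$. Convergence and boundedness \emph{in probability} refer to
$\Q$. A \emph{solution} is a continuous adapted process on this space which satisfies
$\int_0^T(|\sigma|^2+|b|)(X_t)\,\d t<\infty$ and the integral form of \eqref{SDE}. As usual \cite{SY}, this
amounts to solving \eqref{SDE} for $\mu$-a.e.\ $x$, measurably in $x$. We write $\|\cdot\|_\nu$ for the norm of
$L^\nu(0,T)$, and $B(R)$ for the closed ball of radius $R$ about the origin.

\begin{definition}[{\cite[Definition 2.1]{Luo}}]\label{flow}
A solution $X$ of \eqref{SDE} is a \emph{generalized stochastic flow} if
\begin{itemize}
\item[(i)] for each $t$ there is $\rho_t\in L^1(\Q)$ with $X_t(\omega,\cdot)_\#\mu=\rho_t(\omega,\cdot)\mu$ a.s.;
\item[(ii)] $X_{s+t}(\omega,x)=X_t(\theta_s\omega,X_s(\omega,x))$ $\Q$-a.s., whenever $s,t\ge0$ and $s+t\le T$.
\end{itemize}
\end{definition}

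Our basic notion is an estimate of Krylov type, required only in probability.

\begin{definition}\label{regular}
A family of continuous processes is \emph{regular} if for every $\ee>0$ there is $R$ such that, for each member
$X$ and each Borel $g:\R^n\to[0,\infty]$,
\begin{equation}\label{reg}
\Q\Big(\int_0^Tg(X_t)\,\d t>R\,\|g\|_{L^q(B(R))}\Big)\le\ee .
\end{equation}
\end{definition}

\begin{remark}\label{rem}
(i) Let $(X^k)$ be regular and $\nu\in\{1,2\}$. If $(g_k)$ is bounded (resp.\ tends to $0$) in $L^{\nu q}_{loc}$,
then $\|g_k(X^k)\|_\nu$ is bounded (resp.\ tends to $0$) in probability. Also, a regular process spends no time
in a given null set, and a finite union of regular families is regular.

(ii) Suppose that the densities of a family are bounded in $L^p(\Q)$, uniformly in $t$, and that $\|X\|_\infty$ is
bounded in probability (which is automatic for a single process). Then the family is regular. Indeed, H\"older's
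inequality gives $\EQ\int_0^T(g\ch_{B(R)})(X_t)\,\d t\le C\|g\|_{L^q(B(R))}$, and we apply Markov's inequality on
$\{\|X\|_\infty\le R\}$.
\end{remark}

Assume \eqref{triangular}; the case $n_2=0$ is allowed. Put $z_1=x_1$ and $z_2=x$, so that the $i$-th block
is a function of $z_i$. Write $\nabla_i$ and $\dv_i$ for derivatives in $x_i$, and set
$$\Phi=\Phi_1+\Phi_2,\qquad
\Phi_i=[\dv_i\,b_i]^-+|\nabla_i\sigma_i|^2+\frac{|b_i|}{1+|z_i|}+\frac{|\sigma_i|^2}{(1+|z_i|)^2}.$$
The hypotheses are:
\begin{itemize}
\item[(S)] $\sigma_i,\nabla_i\sigma_i\in L^{2q}_{loc}(\R^n)$ and $b_i,\nabla_ib_i\in L^q_{loc}(\R^n)$ for $i=1,2$;
\item[(E)] $\int_{\R^n}e^{p_0\Phi}\,\d\mu<\infty$ for some $p_0>0$.
\end{itemize}
Condition (S) is (H1) and (H3$'$) of \cite{Luo}. Conditions (H2) and (H4) there say that $e^{p_0\Phi_1}\in L^1(\mu_1)$
and $e^{p_0\Phi_2}\in L^1(\mu)$, where $\d\mu_1=(1+|x_1|^2)^{-\alpha_1}\d x_1$ and $\alpha>\alpha_1+n_2/2$.
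The $x_1$-marginal of $\mu$ is then at most $C\mu_1$, so they imply (E) by the Cauchy--Schwarz inequality.

\begin{theorem}\label{main}
Assume {\rm(S)} and {\rm(E)}.
\begin{itemize}
\item[\rm(a)] Equation \eqref{SDE} has a regular generalized stochastic flow $X$ on $[0,T]$. There is a continuous
function $a>0$ with $a(0)=p$ such that $\sup_{t\le T}\EQ\,\rho_t^{1+a(t)}<\infty$. In particular,
$\rho_t\in L\log L$ for all $t$, and for some $T_1>0$,
\begin{equation}\label{Lp}
\sup_{t\le T_1}\|\rho_t\|_{L^p(\Q)}<\infty .
\end{equation}
\item[\rm(b)] $X$ is the only regular solution of \eqref{SDE}. It is also the only generalized stochastic flow that
satisfies \eqref{Lp} for some $T_1>0$.
\end{itemize}
\end{theorem}

Together with the stability result, Theorem \ref{stability} below, this covers Theorems 2.3, 3.1, 4.2, 4.3 and
Proposition 4.4 of \cite{Luo}, and their extension to $[0,T]$. The bound \eqref{Lp} does not appear in the wording of
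that proposition, but its proof assumes it of both competing flows. Some such restriction is necessary:
Example \ref{example} shows that uniqueness is false under Definition \ref{flow} alone.

We now regularize. Throughout, $f$ denotes one of the blocks $b_i$ or $\sigma_i$, and
$$\nu=1\ \text{ if } f=b_i,\qquad \nu=2\ \text{ if } f=\sigma_i .$$
Take a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and standard mollifiers
$\chi_j$ supported in $B(1/j)$. Set
$$f^{(j)}=\big(\psi(|z_i|/j)\,f\big)*\chi_j .$$
This is a smooth, compactly supported function of $z_i$, so $(\sigma^{(j)},b^{(j)})$ is again triangular.
Under (S), $f^{(j)}\to f$ and $\nabla_if^{(j)}\to\nabla_if$ in $L^{\nu q}_{loc}$.

Let $\Phi^{(j)}$ be the function $\Phi$ formed with the regularized coefficients. The gradient of the cut-off is at
most $C/(1+|z_i|)$, so cutting off increases $\Phi$ by at most a constant factor. Since $(\cdot)^-$, $|\cdot|$ and
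$|\cdot|^2$ are convex, and $1+|z_i|$ changes by at most a factor $2$ on a unit ball, we get
$\Phi^{(j)}\le C\,\Phi*\chi_j$. With $p_1=p_0/C$, Jensen's inequality and \eqref{weight} give
\begin{equation}\label{uniform}
\int e^{p_1\Phi^{(j)}}\d\mu\le\int e^{p_0\Phi}*\chi_j\,\d\mu\le3^\alpha\int e^{p_0\Phi}\,\d\mu=:C_1 .
\end{equation}

\begin{lemma}[Uniform estimate]\label{density}
Assume {\rm(S)} and {\rm(E)}. The flows $X^{(j)}$ generated by $(\sigma^{(j)},b^{(j)})$ form a regular family. Their
densities satisfy $\sup_j\sup_{t\le T}\EQ(\rho_t^{(j)})^{1+a(t)}<\infty$, for a continuous $a>0$ with $a(0)=p$.
\end{lemma}

\begin{proof}
We drop the index $j$; no constant will depend on it. As the coefficients are smooth with bounded derivatives,
$X_t$ is a flow of diffeomorphisms, and its weighted Jacobian $J_t=e^{\lambda(X_t)-\lambda(x)}\det\nabla X_t$ satisfies
\begin{gather*}
\d\log J_t=\langle\Lambda_1(X_t),\d B_t\rangle+\Lambda_2(X_t)\,\d t,\qquad
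\Lambda_1=\dv\,\sigma+\sigma^*\nabla\lambda,\\
\Lambda_2=\dv\,b+\langle b,\nabla\lambda\rangle+\tfrac12\,\textup{tr}(\sigma\sigma^*\nabla^2\lambda)
-\tfrac12\textstyle\sum_{l=1}^m\textup{tr}\big[(\nabla\sigma^{\cdot l})^2\big]
\end{gather*}
(see \cite[Lemma 4.3.1]{Kunita} or \cite[Section 3.1]{Z13}). The matrices $\nabla\sigma^{\cdot l}$ are block triangular,
so their traces and the traces of their squares involve only the diagonal blocks. Hence, by \eqref{weight},
$|\Lambda_1|^2\le C_0\Phi$ and $-\Lambda_2\le C_0\Phi$. By change of variables,
\begin{equation}\label{change}
\int g(X_t)J_t\,\d\mu=\int g\,\d\mu\quad(g\ge0),\qquad \rho_t(X_t)=1/J_t .
\end{equation}

Put $\kappa=C_0/p_1$, and let $a$ be the positive decreasing solution of
$$a'=-\kappa\,a(1+a)^2,\qquad a(0)=p .$$
Set $\ell_t=-\log J_t$ and $U_t=e^{a(t)\ell_t}$. By It\^o's formula, for some local martingale $N$,
$$\d U\le U\big[a'\ell+C_0\,a(1+a)\,\Phi(X)\big]\d t+\d N .$$
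Apply the inequality $y\le z+e^{y-z}$ with $y=p_1\Phi(X)$ and $z=(1+a)\ell$, and multiply by $U$:
$$p_1U\Phi(X)\le(1+a)\,U\ell+e^{p_1\Phi(X)}J .$$
When this is inserted above, the terms in $U\ell$ cancel by the choice of $a$. Thus
$$U_t\le H_t+N_t,\qquad H_t:=1+\kappa p(1+p)\int_0^te^{p_1\Phi(X_s)}J_s\,\d s ,$$
and $\EQ H_T\le1+\kappa p(1+p)TC_1$ by \eqref{change} and \eqref{uniform}. Lemma \ref{gronwall}(i) now gives two
conclusions. First,
$$\EQ\,\rho_t^{1+a(t)}=\EQ\,\rho_t(X_t)^{a(t)}=\EQ U_t\le\EQ H_T .$$
Second, $\sup_tU_t$ is bounded in probability, and so is $S:=\sup_tJ_t^{-1}\le(\sup_tU_t)^{1/a(T)}$.

For $g\ge0$ we have $\int_0^Tg(X_t)\,\d t\le S\int_0^Tg(X_t)J_t\,\d t$. By \eqref{change} and Markov's inequality,
\begin{equation}\label{occupation}
\Q\Big(\int_0^Tg(X_t)\,\d t>L^2\|g\|_{L^1(\mu)}\Big)\le\Q(S>L)+T/L ,
\end{equation}
which is small for large $L$. Taking $g=\Phi$, we see from \eqref{uniform} that $\|\Phi(X)\|_1$ is bounded in
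probability. Since $|b|\le(1+|x|)\Phi$ and $|\sigma|\le(1+|x|)\Phi^{1/2}$, Lemma \ref{gronwall}(ii) shows that
$\|X\|_\infty$ is bounded in probability too. On $\{\|X\|_\infty\le R\}$ we may replace $g$ by $g\ch_{B(R)}$, and
$\|g\ch_{B(R)}\|_{L^1(\mu)}\le C\|g\|_{L^q(B(R))}$. So \eqref{occupation} implies \eqref{reg}.
\end{proof}

\section{Stability, existence and uniqueness}

The Sobolev regularity enters through the following inequality for the regularized coefficients.

\begin{lemma}[A-priori estimate]\label{apriori}
Assume {\rm(S)} and let $f$ be $b_i$ or $\sigma_i$. There are continuous $g_j\ge0$, bounded in $L^{\nu q}_{loc}$, and
constants $L_j\ge\textup{Lip}(f^{(j)})$ such that for all $x,y\in\R^n$,
$$|f^{(j)}(x)-f^{(j)}(y)|\le|x_i-y_i|\big(g_j(x)+g_j(y)+L_j\delta\big)+L_j\delta ,$$
where $\delta=0$ if $i=1$ and $\delta=|x_1-y_1|$ if $i=2$.
\end{lemma}

\begin{proof}
Let $g_j=|f^{(j)}|+2^{n_i}M|\nabla_if^{(j)}|$, where $M$ is the local maximal operator of the appendix, acting in the
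variable $x_i$. These functions are bounded in $L^{\nu q}_{loc}$ by the maximal inequality and Fubini's theorem.
For $i=1$ the claim is Lemma \ref{pointwise}. For $i=2$, note that $M|\nabla_2f^{(j)}|$ is a supremum of averages of
translates of one Lipschitz function. So $f^{(j)}$ and $g_j$ have a common Lipschitz constant $L_j$ on $\R^n$.
Apply Lemma \ref{pointwise} between $x$ and $w=(x_1,y_2)$, and then use $g_j(w)\le g_j(y)+L_j\delta$ and
$|f^{(j)}(w)-f^{(j)}(y)|\le L_j\delta$.
\end{proof}

The size of $L_j$ is irrelevant, because of a simple fact:
\begin{equation}\label{slow}
\text{if $\Delta_k\to0$ in probability, then $L_{j(k)}\Delta_k\to0$ in probability for some $j(k)\to\infty$.}
\end{equation}
Indeed, choose $k_1<k_2<\cdots$ with $\Q(L_j\Delta_k>1/j)<1/j$ for $k\ge k_j$, and let $j(k)=j$ for
$k_j\le k<k_{j+1}$.

\begin{theorem}[Stability]\label{stability}
Let $(\sigma,b)$ satisfy {\rm(S)}, and let $\sigma^k\to\sigma$ in $L^{2q}_{loc}$ and $b^k\to b$ in $L^q_{loc}$. Let $X^k$ solve
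the equation with coefficients $(\sigma^k,b^k)$, with $X_0^k\to x$ in probability. If $(X^k)$ is regular, then
$\|X^k-X\|_\infty\to0$ in probability, where $X$ is a regular solution of \eqref{SDE}.
\end{theorem}

\begin{proof}
Denote by $f^k$ the block of $b^k$ or $\sigma^k$ that corresponds to $f$.

\emph{Step 1: convergence.} It suffices to show that $\|X^k-X^l\|_\infty\to0$ in probability for an arbitrary
sequence $l=l(k)\ge k$. We prove this for $Z=X^k_i-X^l_i$, first with $i=1$ and then with $i=2$. Let $\delta_t=0$ if
$i=1$, and $\delta_t=|X^k_{1,t}-X^l_{1,t}|$ if $i=2$. In both cases we already know that $\|\delta\|_\infty\to0$ in
probability. By \eqref{slow}, choose $j=j(k)\to\infty$ so that $L_j\|\delta\|_\infty\to0$ in probability.
Lemma \ref{apriori} gives $|f^k(X^k)-f^l(X^l)|\le G|Z|+F$, where
\begin{align*}
G&=g_j(X^k)+g_j(X^l)+L_j\delta,\\
F&=|f^k-f^{(j)}|(X^k)+|f^l-f^{(j)}|(X^l)+L_j\delta .
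\end{align*}
By Remark \ref{rem}(i), $\|G\|_\nu$ is bounded and $\|F\|_\nu\to0$ in probability. This holds for both $f=b_i$ and
$f=\sigma_i$, so $\|Z\|_\infty\to0$ in probability by Lemma \ref{gronwall}(ii). Hence $X^k$ converges to a continuous
adapted process $X$.

\emph{Step 2: $X$ is regular.} Take $\ee$ and $R$ as in \eqref{reg} for the family $(X^k)$, and let
$c>\|g\|_{L^q(B(R))}$. By the Vitali--Carath\'eodory theorem there is a lower semicontinuous $h\ge g$, infinite outside
$B(R)$, with $\|h\|_{L^q(B(R))}<c$. Along an a.s.\ convergent subsequence, Fatou's lemma gives
$\int_0^Tg(X_t)\,\d t\le\liminf_k\int_0^Th(X^k_t)\,\d t$. Thus $\Q(\int_0^Tg(X_t)\,\d t>Rc)\le\ee$. Now let
$c\downarrow\|g\|_{L^q(B(R))}$.

\emph{Step 3: $X$ is a solution.} We have
$$|f^k(X^k)-f(X)|\le|f^k-f^{(j)}|(X^k)+|f-f^{(j)}|(X)+L_j\|X^k-X\|_\infty .$$
By \eqref{slow} and Remark \ref{rem}(i), $\|f^k(X^k)-f(X)\|_\nu\to0$ in probability. So the Lebesgue and It\^o
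integrals in the equation for $X^k$ converge to those in \eqref{SDE}.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{Luo} the first block, and with it $X_1$, is fixed. The second blocks converge as above, are
bounded in $L^{2q}(\mu)\times L^q(\mu)$, and have $x_2$-gradients bounded in $L^{2q}_{loc}\times L^q_{loc}$. The densities
are bounded in $L^p(\Q)$. The limit coefficients then satisfy (S) by weak compactness. H\"older's inequality bounds
$\EQ\int_0^T(|\sigma_2^k|^2+|b_2^k|)(X^k_t)\,\d t$, so $\|X^k\|_\infty$ is bounded in probability, and $(X^k)$ is regular by
Remark \ref{rem}(ii). That theorem is thus a special case of Theorem \ref{stability}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Lemma \ref{density} and Theorem \ref{stability}, $X^{(j)}$ converges to a regular solution $X$.
For fixed $t$, let $\rho_t$ be a weak limit point of $\rho_t^{(j)}$ in $L^{1+a(t)}(\Q)$. It obeys the same bound. For
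$\xi\in L^\infty(\P)$ and $\varphi\in C_c(\R^n)$, the identity $\EQ[\xi\varphi(X_t^{(j)})]=\EQ[\xi\varphi\rho_t^{(j)}]$ passes to
the limit. Letting $\varphi$ run through a countable dense set gives Definition \ref{flow}(i). Since $1+a(t)\ge p$ for
small $t$, we also get \eqref{Lp}.

\emph{Uniqueness of regular solutions.} If $Y$ is another one, then the sequence $X,Y,X,Y,\dots$ converges by
Theorem \ref{stability}. So $Y=X$.

\emph{Flow property.} Fix $s$ and put $\Theta(\omega,x)=(\theta_s\omega,X_s(\omega,x))$. The two components are
independent, so the law of $\Theta$ is absolutely continuous with respect to $\Q$. Hence $X\circ\Theta$ is well defined,
and it solves the equation driven by $\theta_sB$ with initial value $X_s$. It is regular, because $\Q(\Theta^{-1}A)$ is
small when $\Q(A)$ is small. The process equal to $X_t$ for $t\le s$ and to $X_{t-s}\circ\Theta$ for $t\ge s$ is therefore
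a regular solution of \eqref{SDE}, and so it equals $X$. This is Definition \ref{flow}(ii).

Finally, a generalized stochastic flow $Y$ satisfying \eqref{Lp} is regular on $[0,T_1]$ by Remark \ref{rem}(ii), and so
equals $X$ there. If $Y_s=X_s$, then $Y_{s+t}=Y_t\circ\Theta=X_t\circ\Theta=X_{s+t}$ for $t\le T_1\wedge(T-s)$. Hence $Y=X$
on $[0,T]$.
\end{proof}

\section{Weak differentiability of the flow}

Now let $n_2=0$, so that (S) means $\sigma\in W^{1,2q}_{loc}$ and $b\in W^{1,q}_{loc}$. Assume (S) and (E), and let $X$ be
the flow of Theorem \ref{main}. By regularity, $\|\nabla b(X)\|_1$ and $\|\nabla\sigma(X)\|_2$ are a.s.\ finite. So for
$y\in\R^n$ the linear equation
$$\d Y_t=[\nabla\sigma(X_t)]Y_t\,\d B_t+[\nabla b(X_t)]Y_t\,\d t,\qquad Y_0=y,$$
being driven by a continuous semimartingale, has a unique solution \cite[Theorem V.7]{Protter}. Put
$Y^\ee_t=\ee^{-1}(X_t(x+\ee y)-X_t(x))$. The next result is \cite[Theorem 5.2]{Luo}, without the additional assumption
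made there that $|\nabla b|$ is exponentially integrable.

\begin{theorem}
For every finite absolutely continuous measure $\pi$ on $\R^{2n}$,
$$\lim_{\ee\to0}\E\int_{\R^{2n}}1\wedge\|Y^\ee-Y\|_\infty\,\d\pi(x,y)=0 .$$
\end{theorem}

\begin{proof}
By dominated convergence, it suffices to prove convergence in probability for fixed $y$, along a sequence
$\ee_k\to0$ with $|\ee_ky|\le1$. By \eqref{weight}, the solutions $X^k_t(x)=X_t(x+\ee_ky)$ form a regular family.
Theorem \ref{stability} and uniqueness give $\|X^k-X\|_\infty\to0$ in probability.

For $f=b$ or $\sigma$, apply Lemma \ref{pointwise} to $h_j=f-f^{(j)}$ and Taylor's formula to $f^{(j)}$. For $x,x'$ outside a
null set,
$$|f(x')-f(x)-\nabla f(x)(x'-x)|\le|x'-x|\big(u_j(x)+u_j(x')+L_j|x'-x|\big),$$
where now $L_j=\sup|\nabla^2f^{(j)}|$, and $u_j=|h_j|+|\nabla h_j|+2^nM|\nabla h_j|\to0$ in $L^{\nu q}_{loc}$. Set
$W=u_j(X)+u_j(X^k)+L_j|X^k-X|$. By \eqref{slow} and Remark \ref{rem}(i), $\|W\|_\nu\to0$ in probability for a suitable
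$j=j(k)$. The process $Z=Y^{\ee_k}-Y$ starts from $0$, and for a.e.\ $t$ its coefficients satisfy
$$\big|\ee_k^{-1}(f(X^k)-f(X))-\nabla f(X)Y\big|\le\big(|\nabla f(X)|+W\big)|Z|+W|Y| .$$
Since $\|Y\|_\infty<\infty$ a.s., Lemma \ref{gronwall}(ii) completes the proof.
\end{proof}

\section{Appendix}

We first prove the two standard lemmas used above.

\begin{lemma}\label{gronwall}
{\rm(i)} Let $0\le V\le H+N$, where the three processes are continuous and adapted, $H$ is nondecreasing, and $N$ is a
local martingale with $N_0=0$. Then $\EQ V_t\le\EQ H_t$, and
$$\Q(\|V\|_\infty>r)\le\eta/r+\Q(H_T>\eta)\qquad(r,\eta>0).$$

{\rm(ii)} Consider a sequence of It\^o processes $\d Z=\beta\,\d t+\gamma\,\d B$, with the index omitted. Suppose that
$$|\beta|\le G|Z|+F,\qquad|\gamma|\le\tilde G|Z|+\tilde F,$$
where $G,F,\tilde G,\tilde F\ge0$ are progressively measurable and $\|G\|_1+\|\tilde G\|_2$ is bounded in probability. If
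$|Z_0|+\|F\|_1+\|\tilde F\|_2$ is bounded (resp.\ tends to $0$) in probability, then the same is true of $\|Z\|_\infty$.
\end{lemma}

\begin{proof}
(i) The first claim follows by localizing $N$ and using Fatou's lemma. For the second, let $\tau=\inf\{t:H_t>\eta\}$. Then
$\ch_{\{H_0\le\eta\}}(\eta+N_{t\wedge\tau})$ is a nonnegative local martingale, hence a supermartingale, and it dominates $V$
on $\{H_T\le\eta\}$. Its supremum exceeds $r$ with probability at most $\eta/r$.

(ii) Since $2|Z|\le|Z|^2+1$, the drift of $|Z|^2$ is at most $(2G+F+2\tilde G^2)|Z|^2+F+2\tilde F^2$. By It\^o's formula,
(i) applies to
$$V=e^{-A}|Z|^2,\qquad A_t=\int_0^t(2G+F+2\tilde G^2)\,\d s,\qquad H_t=|Z_0|^2+\int_0^t(F+2\tilde F^2)\,\d s .$$
Finally, $\|Z\|_\infty^2\le e^{A_T}\|V\|_\infty$, and $A_T$ is bounded in probability.
\end{proof}

For $h$ on $\R^d$, let $Mh(v)$ be the supremum of the averages of $|h|$ over the balls $B(v,r)$ with $r\le1$. The
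maximal inequality \cite[Chapter I]{Stein} states that $\|Mh\|_{L^s(B(R))}\le C_{d,s}\|h\|_{L^s(B(R+1))}$ for $s>1$.

\begin{lemma}\label{pointwise}
Let $h\in C^1(\R^d)$ and $g=|h|+2^dM|\nabla h|$. Then $|h(v)-h(v')|\le|v-v'|(g(v)+g(v'))$ for all $v,v'$.
If $h\in W^{1,s}_{loc}$ with $s>1$, the same holds for $v,v'$ outside a null set.
\end{lemma}

\begin{proof}
Put $r=|v-v'|$. For $r\ge1$ the term $|h|$ suffices. For $0<r<1$, the ball $D$ with diameter $[v,v']$ lies in $B(v,r)$, so
$$\frac1{|D|}\int_D|h(v)-h(w)|\,\d w\le\frac{2^dr}{|B(v,r)|}\int_0^1\!\!\int_{B(v,r)}|\nabla h|(v+t(w-v))\,\d w\,\d t
\le2^dr\,M|\nabla h|(v).$$
Add the same bound for $v'$. For Sobolev $h$, apply this to $h*\chi_j$, note that
$M|\nabla h*\chi_j|\le(M|\nabla h|)*\chi_j$, and pass to the limit at Lebesgue points.
\end{proof}

The remaining example plays no part in the proofs. It shows that Theorem \ref{main}(b) cannot be extended to all
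flows in the sense of Definition \ref{flow}. The idea of moving small cubes of a Cantor set is taken from Kumar
\cite{Kumar} and Bru\`e, Colombo and Kumar \cite{BCK}. We also dilate the cubes, so that the push-forwards stay absolutely
continuous.

\begin{example}\label{example}
Let $n_1=1$, $n_2=d>q$, $x=(s,y)$, $\sigma=0$ and $b=(1,v(s,y))$. We take $v=0$ for $s\notin(0,1)$, and define $v$ on each
interval $I_k=[\frac1{k+1},\frac1k]$, whose length we call $\tau_k$. The sign $\lesssim$ hides factors $Ck^C$.

Let $l_k=2^{-k}(1+1/k)$. Start from a cube of side $l_1=1$, and replace each cube of generation $k$ by its $2^d$ corner cubes of
side $l_{k+1}$. These are separated by gaps $l_k-2l_{k+1}=2^{-k}\tau_k$, and the limit set $K$ has measure $2^{-d}$. For
$y\in K$, let $c_k$ be the centre of the cube of generation $k$ containing $y$, and put $\vartheta_k=2^{-k}/d$. We arrange that
an integral curve $\gamma_y$ of $v$ satisfies
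$$\gamma_y(1/k)=c_k+\vartheta_k(y-c_k)\qquad(k\ge1).$$
At time $\frac1{k+1}$ these points lie in $2^{kd}$ small cubes, one concentric with each cube of generation $k+1$.

On the first half of $I_k$ we double the small cubes. Let $r_k=2^{-k-1}l_{k+1}$. In the cube of generation $k+1$ with centre
$c$, put
$$v=\frac{2\log2}{\tau_k}\,(y-c)\,\min\Big\{1,\frac{r_k^d}{|y-c|^d}\Big\}\,\psi\Big(\frac{4|y-c|}{l_{k+1}}\Big),$$
and put $v=0$ outside these cubes. The small cube stays in $B(c,r_k)$, where $v$ is linear. Negative divergence comes only
from the cut-off. Thus $|v|\lesssim4^{-k}$, $[\dv\,v]^-\lesssim2^{-kd}$ and $\int|\nabla v|^q\,\d y\lesssim2^{-kd}$.

On the second half of $I_k$ we move the centre $c(s)$ of each small cube from $c_{k+1}$ to $c_k+\vartheta_k(c_{k+1}-c_k)$, with
constant velocity $w$, where $|w|\lesssim2^{-k}$. Each small cube has side at most $4^{-k}$ and stays inside its cube of
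generation $k$. Their mutual distances remain at least $\vartheta_k2^{-k}\tau_k$. So there are disjointly supported moving
cut-offs $\phi$, equal to $1$ near the small cubes, with supports of diameter $\lesssim4^{-k}$, $|\nabla\phi|\lesssim4^k$ and
$|\nabla^2\phi|\lesssim4^{2k}$. On each support put
$$v^i=\frac1{d-1}\sum_{j=1}^d\partial_j\Big[\phi\,\big(w^i(y-c(s))^j-w^j(y-c(s))^i\big)\Big],$$
and put $v=0$ elsewhere. This field is divergence free and equals $w$ on the small cube. Moreover $|v|\lesssim2^{-k}$ and
$\int|\nabla v|^q\,\d y\lesssim2^{k(q-d)}$.

Hence $v$ and $[\dv\,v]^-$ are bounded and $\nabla_yv\in L^q(\R^{1+d})$, so the hypotheses of \cite{Luo}, and (S) and (E), hold.
Let $X$ be the flow of Theorem \ref{main}. As $s\downarrow0$ we have $\gamma_y(s)\to y$, so $\gamma_y$ extends to an integral
curve with $\gamma_y(s)=y$ for $s\le0$. Define $Y_t(s,y)=(s+t,\gamma_y(s+t))$ if $s<0$ and $y\in K$, and $Y=X$ otherwise.

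At each time, $y\mapsto\gamma_y$ is given on $K$ by finitely many similarities, so $Y$ satisfies Definition \ref{flow}(i). It
inherits the flow property from $X$, because $v=0$ for $s<0$ and integral curves starting at $s>0$ are unique ($v$ is
Lipschitz in $y$, uniformly for $s$ away from $0$). On the other hand, $E_k=\{(s,\gamma_y(s)):s\in I_k,\ y\in K\}$ has measure
$\lesssim2^{-kd}$. So $g=\sum_k\tau_k^{-1}\ch_{E_k}$ belongs to $L^q$, while $\int_0^Tg(Y_t)\,\d t=\infty$ on $(-T,0)\times K$.
Thus $Y$ is a generalized stochastic flow which is not regular, and $Y\ne X$.
\end{example}

\end{document}
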